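\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\ES}{ES}
\DeclareMathOperator{\twr}{twr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf\boldmath #1}}
\newcommand{\proofend}{\hfill$\Box$\par\smallskip}

\title{Higher-order Erd\H{o}s--Szekeres numbers are doubly exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planar point set with distinct $x$-coordinates is \emph{$k$th-order monotone} if the $k$th divided differences of its $(k+1)$-tuples all have the same sign. Let $\ES_k(n)$ be the number of points needed to force such a subset of size $n$. Eli\'a\v{s} and Matou\v{s}ek bounded $\ES_k(n)$ by a tower of height $k$, proved that this height is correct for $k=3$, and asked what happens for $k\ge4$.

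We show that the height never exceeds three: for every fixed $k\ge3$, the function $\log\log\ES_k(n)$ is bounded by a polynomial in $n$ of degree at most $k/2$. In particular, higher-order monotone subsets are much easier to find than homogeneous subsets in transitive or monotone colorings, which answers a question of Balko.

For $k=4$ we give a matching construction and obtain $\ES_4(n)=2^{2^{\Theta(n\log n)}}$. A second construction shows that the degree of the polynomial has to grow linearly with $k$.
\end{abstract}

\section{Introduction}

All point sets in this paper are finite subsets of the plane with distinct $x$-coordinates. The coordinates of a point $p$ are $x(p)$ and $y(p)$. We write $p<q$ if $x(p)<x(q)$, and $X<Y$ if all of $X$ lies to the left of all of $Y$. Logarithms are binary, and the constants in asymptotic notation may depend on $k$.

\heading{Monotone subsets of order $k$.}
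The \emph{divided difference} of a $(k+1)$-tuple $K$ of points is
\begin{equation}\label{e:dd}
\Delta(K):=\sum_{p\in K}\frac{y(p)}{\prod_{q\in K\setminus\{p\}}(x(p)-x(q))},
\end{equation}
and $\sgn K$ denotes its sign. A set is in \emph{$k$-general position} if none of its $(k+1)$-tuples has $\Delta(K)=0$. Such a set is \emph{$k$th-order monotone} if all of its $(k+1)$-tuples have the same sign. Eli\'a\v{s} and Matou\v{s}ek \cite{EM} introduced this notion, together with the least number $\ES_k(n)$ such that any $\ES_k(n)$ points in $k$-general position include $n$ points forming a $k$th-order monotone set.

The orders $1$ and $2$ correspond to monotone sequences and to convex or concave sequences. Two theorems of Erd\H{o}s and Szekeres \cite{ES} thus give
\begin{equation}\label{e:es}
\ES_1(n)\le n^2,\qquad \ES_2(n)\le 4^n.
\end{equation}

\heading{Previous bounds.}
Let $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$. The main results of \cite{EM} are
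$$
\ES_k(n)\le\twr_k(O(n))\quad\mbox{for }k\ge3,\qquad \ES_3(n)=2^{2^{\Theta(n)}}.
$$
The first open problem in \cite{EM} asks for the growth of $\ES_k(n)$ when $k\ge4$. It offers $\twr_k(\Theta(n))$ as a guess, while allowing that the upper bound might be improvable.

Later work showed that height $k$ is correct for two natural relaxations of the problem. The signs of the $(k+1)$-tuples form a \emph{transitive} coloring, and even a \emph{monotone} one, and Balko \cite{Balko} proved that the Ramsey numbers for both classes of colorings are $\twr_k(\Theta(n))$. These signs are also the orientations of the lifted points $(x,x^2,\ldots,x^{k-1},y)$, and the Ramsey function for order types in $\R^k$ is again $\twr_k(\Theta(n))$, by results of Suk \cite{Suk}, of Eli\'a\v{s} et al.~\cite{EMRS}, and of B\'ar\'any et al.~\cite{BMP}. For $\ES_k$ itself we know of no improvement on the bounds of \cite{EM}; see Chen and Pohoata \cite{CP} for a recent account.

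\heading{Two exponentials suffice.}
Our main result is that the guess fails for every $k\ge4$.

\begin{theorem}\label{t:ub}
For every fixed $k\ge3$,
$$
\log\log\ES_k(n)=\begin{cases}
O\bigl(n^{(k-1)/2}\bigr)&\mbox{if $k$ is odd},\\[1mm]
O\bigl(n^{(k-2)/2}\log n\bigr)&\mbox{if $k$ is even}.
\end{cases}
$$
\end{theorem}

So any $N$ points in $k$-general position contain a $k$th-order monotone subset of size $\Omega((\log\log N)^{2/(k-1)})$, where the earlier guarantee was a $(k-1)$-fold iterated logarithm. The proof is in Section~\ref{s:ub}.

\heading{The fourth order.}
For $k=4$ the theorem is tight, including the logarithmic factor.

\begin{theorem}\label{t:four}
For all $k\ge4$ and $n\ge2$ we have $\ES_k\bigl(2^{k-2}(n+3)+1\bigr)>2^{n^n}$. Hence
$$
\ES_4(n)=2^{2^{\Theta(n\log n)}}.
$$
\end{theorem}

The construction is described in Section~\ref{s:four}.

\heading{Higher orders.}
In Section~\ref{s:high} we show that the exponent of $n$ in Theorem~\ref{t:ub} cannot be replaced by one that is sublinear in $k$.

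\begin{theorem}\label{t:high}
For every fixed $k\ge5$ we have $\log\log\ES_k(n)=\Omega\bigl(n^{\lfloor(k-1)/4\rfloor}\bigr)$.
\end{theorem}

Altogether, $\ES_k(n)=\twr_3(n^{\Theta(k)})$ for $k\ge3$ and $n$ large in terms of $k$. This determines the tower height for all $k$. For $k\ge5$ our bounds do not determine the exact exponent of $n$.

\heading{Monotone colorings and the above--below function.}
Balko \cite[Section~2.1]{Balko} asked whether $\ES_k(n)$ is asymptotically the same as the Ramsey number for monotone colorings of $(k+1)$-tuples, and whether his extremal colorings can be realized by planar point sets. By Theorem~\ref{t:ub}, both answers are negative for $k\ge4$. Chen and Pohoata \cite{CP} proved that their $d$-dimensional above--below function, restricted to sequences that project to the moment curve, equals $\ES_d$. Our three theorems therefore apply to it as well.

\heading{Related work and sources of the methods.}
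Bukh and Matou\v{s}ek \cite{BM} obtained a doubly exponential Ramsey bound for all semialgebraic relations on the real line, regardless of arity. Adibelli and Tomon \cite{AT} bound the tower height for a semialgebraic relation in terms of its degree. Neither result yields Theorem~\ref{t:ub}, since our relation is planar and its degree grows with $k$. For relations of degree one, Jin and Tomon \cite{JT} proved bounds of the form $2^{n^{O(1)}}$ in which the exponent grows with the arity. Our bounds have a similar shape, one exponential higher.

Passing to a geometrically growing subsequence, as we do, is a basic tool in \cite{BM,JT}. We combine it with the argument of Erd\H{o}s and Rado \cite{ER}, which is also used in \cite{EM}. The new step is a reduction of the order by two that raises the bound only to the power $O(n)$ (Lemma~\ref{l:two}).

Our constructions index points by binary words, as in the stepping-up method of Erd\H{o}s and Hajnal (see \cite{GRS}) and its geometric versions \cite{CFPSS,EMRS}. From the third-order example in \cite{EM} we take the idea of nesting small copies of a configuration so that a monotone set using one copy heavily has only a few other points.

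\heading{Open problems.}
\begin{enumerate}
\item The first unresolved case is $k=5$, where $\log\log\ES_5(n)$ is between $\Omega(n\log n)$ and $O(n^2)$. What is its order of magnitude?
\item For large $k$, the exponent of $n$ lies between about $k/4$ and $k/2$. The upper bound uses points that accumulate from one side only, while a construction must handle both sides at once. Can the upper bound be improved by using both sides?
\item Is there a tower of fixed height that bounds the Ramsey functions of all semialgebraic relations in the plane? See \cite{AT} for this question. Theorem~\ref{t:ub} rules out one natural family of potential counterexamples.
\end{enumerate}

\section{On divided differences}\label{s:dd}

For a $k$-tuple $J$, let $f_J$ be the polynomial of degree less than $k$ whose graph contains $J$. We use four known facts, all of which can be found in \cite[Section~2]{EM}.
\begin{itemize}
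\item[(D1)] For points listed in any order,
$$\Delta(p_0,\ldots,p_k)=\frac{\Delta(p_1,\ldots,p_k)-\Delta(p_0,\ldots,p_{k-1})}{x(p_k)-x(p_0)}.$$
\item[(D2)] If $|J|=k$ and $p<J$, then $\sgn(J\cup\{p\})=(-1)^k\sgn\bigl(y(p)-f_J(x(p))\bigr)$.
\item[(D3)] If a $(k+1)$-tuple $K$ lies on the graph of a smooth function $f$, then $\Delta(K)=f^{(k)}(\xi)/k!$ for some $\xi$ in the interval spanned by the $x$-coordinates of $K$. In particular, $\Delta(K)=0$ if $f$ is a polynomial of degree less than $k$.
\item[(D4)] A set in $k$-general position is $k$th-order monotone as soon as its $(k+1)$-tuples of consecutive points have a common sign.
\end{itemize}

The \emph{derivative of $P$ at $p_0\in P$} is the set of the points
$$
p':=\Bigl(x(p),\ \frac{y(p)-y(p_0)}{x(p)-x(p_0)}\Bigr),\qquad p\in P\setminus\{p_0\}.
$$

\begin{lemma}\label{l:maps}
\begin{itemize}
\item[\rm(i)] If $J\subseteq P\setminus\{p_0\}$ is nonempty and $J'$ is its image in the derivative at $p_0$, then $\Delta(J')=\Delta(J\cup\{p_0\})$.
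\item[\rm(ii)] The reflection $(x,y)\mapsto(-x,y)$ multiplies the sign of every $(k+1)$-tuple by $(-1)^k$. On the half-plane $x>0$, so does the \emph{inversion} $(x,y)\mapsto(1/x,\,y/x^{k-1})$.
\end{itemize}
\end{lemma}

\heading{Proof.}
For (i), subtract $y(p_0)$ from all $y$-coordinates. This does not change $\Delta(J\cup\{p_0\})$, and formula (\ref{e:dd}) for $J\cup\{p_0\}$ becomes the formula for $J'$. For (ii), substitution into (\ref{e:dd}) shows that the two maps multiply $\Delta(K)$ by $(-1)^k$ and by $(-1)^k\prod_{p\in K}x(p)$, respectively.
\proofend

The next observation is a standard property of convex sequences of higher order.

\begin{lemma}\label{l:down}
Let $k\ge2$, and let $S$ be $k$th-order monotone and in $(k-1)$-general position. Then $S$ has a $(k-1)$st-order monotone subset with at least $|S|/2$ points.
\end{lemma}

\heading{Proof.}
By (D1), the divided differences of the $k$-tuples of consecutive points of $S$ form a monotone sequence, which changes sign at most once. So $S$ is the union of an initial and a final segment, each of which is $(k-1)$st-order monotone by (D4).
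\proofend

\section{Upper bounds}\label{s:ub}

Here we prove Theorem~\ref{t:ub}. Call a point set \emph{lacunary} if its $x$-coordinates are positive and each of them is at least twice the preceding one. Let $L_k(n)\le\ES_k(n)$ be defined like $\ES_k(n)$, but for lacunary sets only. We first show that one exponential takes us to a lacunary set and lowers the order by one.

\begin{lemma}\label{l:lac}
Let $k\ge2$ and $m:=2L_{k-1}(n)$. Then $\ES_k(n)\le 2^{m(m^k+2)}$.
\end{lemma}

\heading{Proof.}
Let $X_0$ be a set of $2^{m(m^k+2)}$ points in $k$-general position. For $i=1,\ldots,m$ we choose a point $q_i\in X_{i-1}$ and a set $X_i\subseteq X_{i-1}\setminus\{q_i\}$.

Let $w_i$ be the length of the interval spanned by the $x$-coordinates of $X_{i-1}$. Cut this interval into four equal parts, and let $Y$ consist of the points of $X_{i-1}$ over the most populated part. Either the first or the last point of $X_{i-1}$ has horizontal distance at least $w_i/2$ from all of $Y$; this point is $q_i$. Classify the points $p\in Y$ by the signs of the tuples $J\cup\{p\}$, where $J$ runs through the $k$-subsets of $\{q_1,\ldots,q_i\}$, and let $X_i$ be the largest class. Then $|X_i|\ge|X_{i-1}|/2^{m^k+2}$. Hence all $m$ steps can be carried out, and there is a point $p_0\in X_m$.

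Translate so that $x(p_0)=0$. For $i<m$ we have
$$|x(q_{i+1})|\le w_{i+1}\le w_i/4\le|x(q_i)|/2.$$
After a reflection, if needed, at least $m/2=L_{k-1}(n)$ of the $q_i$ have positive $x$-coordinates, and they form a lacunary set $Q$. By Lemma~\ref{l:maps}(i), the image of $Q$ in the derivative at $p_0$ is in $(k-1)$-general position. It is also lacunary. Hence there is an $n$-point set $S\subseteq Q$ such that $\sgn(J\cup\{p_0\})$ is the same for all $k$-subsets $J$ of $S$.

If $i_0<\cdots<i_k$, then $q_{i_k}$ and $p_0$ both lie in $X_{i_{k-1}}$, and so
$$\sgn\{q_{i_0},\ldots,q_{i_{k-1}},q_{i_k}\}=\sgn\{q_{i_0},\ldots,q_{i_{k-1}},p_0\}.$$
Thus $S$ is $k$th-order monotone.
\proofend

\heading{Controlling points.}
Fix $k\ge3$ and put $C:=k4^k$. We say that a point $p\notin Y$ \emph{controls} a set $Y$ if the tuples $J\cup\{p\}$, where $J\in\binom Yk$, all have the same sign. The following lemma is the geometric core of the proof.

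\begin{lemma}[Control lemma]\label{l:control}
Let $\{p,\bar p\}<Z<T$ be subsets of a lacunary set in $k$-general position, with $|T|=k-1$. Suppose that
$$\sgn(\{p,z\}\cup T)\ne\sgn(\{\bar p,z\}\cup T)\qquad\mbox{for all }z\in Z.$$
Then $p$ or $\bar p$ controls a subset of $Z$ of size at least $|Z|/C$.
\end{lemma}

\heading{Proof.}
We may assume $Z\neq\emptyset$. Let $\pi(x):=\prod_{t\in T}(1-x/x(t))$. For a point $q<T$ of our lacunary set we have $2^{1-k}\le\pi(x(q))\le1$, and we put
$$
h(q):=\frac{y(q)-f_T(x(q))}{\pi(x(q))}.
$$
The polynomial through $\{z\}\cup T$ is $f_T+h(z)\pi$, and $q$ lies above its graph exactly if $h(q)>h(z)$. By (D2) and the assumption, all values $h(z)$, $z\in Z$, lie between $h(p)$ and $h(\bar p)$.

Let $D:=|h(p)-h(\bar p)|>0$, and cut the interval between $h(p)$ and $h(\bar p)$ into $C$ equal parts. One part contains the values $h(z)$ for a set $Y\subseteq Z$ with $|Y|\ge|Z|/C$. Let $\lambda$ be its midpoint. By symmetry we may assume $|h(p)-\lambda|\ge D/2$. The polynomial $f:=f_T+\lambda\pi$ has degree less than $k$, and
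$$
|y(z)-f(x(z))|\le\frac D{2C}\quad(z\in Y),\qquad |y(p)-f(x(p))|\ge2^{-k}D.
$$

Now let $J\in\binom Yk$. For distinct $z,z'\in J$, lacunarity gives $|x(z)-x(z')|\ge x(z')/2$, and we also have $|x(p)-x(z')|\le x(z')$. So every Lagrange basis polynomial of $J$ has absolute value at most $2^{k-1}$ at $x(p)$. Applying Lagrange's formula to $f_J-f$, we get
$$
|f_J(x(p))-f(x(p))|\le k2^{k-1}\frac D{2C}<2^{-k}D.
$$
Thus $p$ lies on the same side of $f_J$ as of $f$. By (D2), $p$ controls $Y$.
\proofend

\heading{Lowering the order by two.}
If no point controls a large subset, then the sign of a typical tuple turns out not to depend on its first and last points.

\begin{lemma}\label{l:two}
Let $k\ge3$, $M:=L_{k-2}(n)+2$, and $A:=2CM^{k+2}$. Then $L_k(n)\le A^{2n}$.
\end{lemma}

\heading{Proof.}
We claim that if $X$ is a lacunary set of $N\ge A$ points in $k$-general position, then $X$ contains an $n$-point $k$th-order monotone subset, or some point of $X$ controls a subset of $X$ of size at least $N/A$.

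Suppose that the second alternative fails. Call a $(k+2)$-tuple $Q=\{q_0<\cdots<q_{k+1}\}\subseteq X$ \emph{left-bad} if $Q\setminus\{q_0\}$ and $Q\setminus\{q_1\}$ have different signs, and \emph{right-bad} if $Q\setminus\{q_k\}$ and $Q\setminus\{q_{k+1}\}$ have different signs. When all points of $Q$ except $q_2$ are fixed, Lemma~\ref{l:control} shows that fewer than $CN/A$ choices of $q_2$ make $Q$ left-bad. So there are fewer than $CN^{k+2}/A$ left-bad tuples. The inversion of Lemma~\ref{l:maps}(ii) preserves lacunarity and control, and it exchanges left-bad and right-bad tuples. Hence the same bound holds for right-bad tuples.

A random $M$-subset of $X$ contains a given $(k+2)$-tuple with probability at most $(M/N)^{k+2}$. The expected number of bad tuples in it is therefore less than $2CM^{k+2}/A=1$. Fix an $M$-subset $W$ with no bad tuple, and let $a$ and $b$ be its first and last points. If $\{p\}<J<\{q\}$ are subsets of $W\setminus\{a,b\}$ with $|J|=k-1$, then
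\begin{equation}\label{e:ends}
\sgn(\{p,q\}\cup J)=\sgn(\{a,q\}\cup J)=\sgn(\{a,b\}\cup J).
\end{equation}
Take the derivative of $W$ at $a$, and then at the image of $b$. The result is a lacunary set of $L_{k-2}(n)$ points in $(k-2)$-general position, in which the image of $J$ has the sign $\sgn(\{a,b\}\cup J)$. It contains an $n$-point monotone subset of order $k-2$. By (\ref{e:ends}), the corresponding subset of $W$ is $k$th-order monotone. This proves the claim.

Now let $X_0$ be a lacunary set of $A^{2n}$ points in $k$-general position, and apply the claim repeatedly. Unless the first alternative occurs, we obtain sets $X_0\supset X_1\supset\cdots\supset X_{2n}$ and points $p_i\in X_{i-1}$ such that $p_i$ controls $X_i$. At least $n$ of the $p_i$ do so with the same sign (if $|X_i|<k$, assign the sign arbitrarily). In a $(k+1)$-tuple of these points, the one with the smallest index controls the others. So these $n$ points form a $k$th-order monotone set.
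\proofend

\heading{Finishing the proof of Theorem~\ref{t:ub}.}
Lemma~\ref{l:two} gives $\log L_k(n)=O(n\log L_{k-2}(n))$. Starting from (\ref{e:es}), we obtain
$$\log L_{2j}(n)=O(n^j),\qquad \log L_{2j-1}(n)=O(n^{j-1}\log n)$$
for every $j\ge1$. By Lemma~\ref{l:lac}, $\log\log\ES_k(n)=O(\log L_{k-1}(n))$, and the theorem follows.
\proofend

\section{\boldmath A lower bound for $\ES_4$}\label{s:four}

We begin with notation that serves both of our constructions.

\heading{Levels, caterpillars, and combs.}
Let $E$ be a finite set of real numbers, called \emph{levels}, and let $R$ be large. There will be one point for each word $\omega\in\{0,1\}^E$, with $x$-coordinate
\begin{equation}\label{e:x}
x(\omega):=\sum_{e\in E}\omega_eR^e.
\end{equation}
We identify points with their words. The symbol $o(\cdot)$ refers to $R\to\infty$ with all other data fixed. For $p\ne q$, let $\delta(p,q)$ be the highest level at which $p$ and $q$ differ. Then $|x(p)-x(q)|=(1+o(1))R^{\delta(p,q)}$, and the point with digit $1$ at that level is the right one. If $p<q<r$, then $\delta(p,q)\ne\delta(q,r)$, and $\delta(p,r)$ is the larger of the two.

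A sequence $p_0,\ldots,p_m$ is a \emph{caterpillar} if the levels $e_i:=\delta(p_0,p_i)$ satisfy $e_1<\cdots<e_m$. In that case $\delta(p_i,p_j)=e_j$ for all $i<j$. A caterpillar is a \emph{comb} if $p_1,\ldots,p_m$ lie on the same side of $p_0$.

After fixing a sufficiently large $R$, we always perturb the $y$-coordinates so that the set is in $j$-general position for all $j\le k$, without changing the sign of any nonzero divided difference. Our arguments use only divided differences that are nonzero before the perturbation, so we compute with the unperturbed points.

\heading{The construction.}
For $v\in\mathbb Z^n$ write $\langle v\rangle:=R^{-\sum_jv_jB^{n-j}}$, where $B=B(n)$ is a large integer. For the finitely many vectors occurring below, $\langle v\rangle=o(\langle w\rangle)$ whenever $v$ is lexicographically greater than $w$. For each of the $n^n$ vectors $a\in\{3,3^2,\ldots,3^n\}^n$ we set
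$$
u(a):=\langle2a\rangle,\qquad
d_j(a):=\langle5a_1,\ldots,5a_{j-1},3a_j,0,\ldots,0\rangle,\qquad
c(a):=\sum_{j=1}^nd_j(a).
$$
Note that $d_{j+1}(a)=o(d_j(a))$. We identify $a$ with the level $\log_Ru(a)$, so lexicographically smaller vectors are higher levels. Our set $P$ consists of the $2^{n^n}$ points
$$
\sum_a\omega_a\cdot\bigl(u(a),\,u(a)c(a)\bigr),\qquad\omega_a\in\{0,1\}.
$$
The \emph{level of a chord} $pq$ is $\delta(p,q)$. For $a\ne b$, let $\gamma(a,b)$ be the first coordinate in which $a$ and $b$ differ.

\begin{lemma}\label{l:chords}
Let $a$ be a higher level than $b$, and let $j=\gamma(a,b)$. The slope of any chord of level $a$ exceeds the slope of any chord of level $b$ by $(1+o(1))d_j(a)$.
\end{lemma}

\heading{Proof.}
We have $b_j\ge3a_j$, so $d_j(b)=o(d_j(a))$. The first $j-1$ terms of $c(a)$ and $c(b)$ agree, and hence $c(a)-c(b)=(1+o(1))d_j(a)$.

It follows that $(c(a)-c(b))u(b)/u(a)=(1+o(1))\langle v\rangle$, where $v$ begins with $5a_1,\ldots,5a_{j-1}$ and $v_j=2b_j+a_j>5a_j$. This quantity is $o(d_n(a))$. The slope of a chord of level $a$ differs from $c(a)$ by at most $1+o(1)$ times the sum of these quantities over all lower levels. So the slope is $c(a)+o(d_n(a))$.

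Likewise, a chord of level $b$ has slope $c(b)+o(d_n(b))$. Both error terms are $o(d_j(a))$.
\proofend

\begin{lemma}\label{l:comb}
A subset of $P$ that is monotone of each of the orders $2$, $3$, and $4$ has at most $n+3$ points.
\end{lemma}

\heading{Proof.}
The slopes of the consecutive chords of such a set are monotone. By Lemma~\ref{l:chords}, so are their levels. Read from the appropriate end, the set is thus a comb $p_0,\ldots,p_m$. Let $a^1,\ldots,a^m$ be its levels, from lowest to highest, and put
$$
u_i:=u(a^i),\qquad\gamma_i:=\gamma(a^{i-1},a^i),\qquad D_i:=d_{\gamma_i}(a^i).
$$
There is $\eta\in\{\pm1\}$ with $x(p_j)-x(p_i)=(\eta+o(1))u_j$ for all $i<j$.

For $r\in\{1,2\}$ we compare $D_i/u_i^r$ with $D_{i-1}/u_{i-1}^r$. We have $D_i/u_i^r=\langle v\rangle$, where $v_j=(5-2r)a^i_j$ for $j<\gamma_i$, and $v_j=(3-2r)a^i_j$ for $j=\gamma_i$. The vectors for $i-1$ and $i$ first differ in the coordinate $j=\min(\gamma_{i-1},\gamma_i)$. With $\alpha:=a^i_j$ and $\beta:=a^{i-1}_j$, the possibilities are as follows.
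\begin{center}
\begin{tabular}{l|cc|cc}
&\multicolumn{2}{c|}{$j$th entry for}&\multicolumn{2}{c}{index of the larger term}\\
&$i-1$&$i$&$r=1$&$r=2$\\\hline
$\gamma_{i-1}<\gamma_i$ \ ($\beta=\alpha$)&$(3-2r)\beta$&$(5-2r)\alpha$&$i-1$&$i-1$\\
$\gamma_{i-1}=\gamma_i$ \ ($\beta>\alpha$)&$(3-2r)\beta$&$(3-2r)\alpha$&$i$&$i-1$\\
$\gamma_{i-1}>\gamma_i$ \ ($\beta>\alpha$)&$(5-2r)\beta$&$(3-2r)\alpha$&$i$&$i$
\end{tabular}
\end{center}
In each case the smaller term is $o(\cdot)$ of the larger one.

By Lemma~\ref{l:chords} and (D1), we have $\Delta(p_{i-2},p_{i-1},p_i)=(\eta+o(1))D_i/u_i$, and then
$$
\Delta(p_{i-3},\ldots,p_i)=\frac{1+o(1)}{u_i}\Bigl(\frac{D_i}{u_i}-\frac{D_{i-1}}{u_{i-1}}\Bigr),\qquad 3\le i\le m.
$$
If these numbers are all negative, the table gives $\gamma_2<\cdots<\gamma_m$, and so $m\le n+1$.

Otherwise they are all positive. Then $\gamma_2\ge\cdots\ge\gamma_m$ and $\Delta(p_{i-3},\ldots,p_i)=(1+o(1))D_i/u_i^2$. One more application of (D1) yields
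$$
\sgn\{p_{i-4},\ldots,p_i\}=\eta\,\sgn\Bigl(\frac{D_i}{u_i^2}-\frac{D_{i-1}}{u_{i-1}^2}\Bigr),\qquad4\le i\le m.
$$
This sign does not depend on $i$. By the table, either $\gamma_3>\cdots>\gamma_m$, or $\gamma_3=\cdots=\gamma_m$. In the first case $m\le n+2$. In the second case $a^2,\ldots,a^m$ have strictly decreasing entries in the coordinate $\gamma_3$, and so $m\le n+1$.
\proofend

\heading{Finishing the proof of Theorem~\ref{t:four}.}
Let $S\subseteq P$ be $k$th-order monotone, $k\ge4$. Applying Lemma~\ref{l:down} $k-2$ times, we find at least $|S|/2^{k-2}$ points of $S$ that form a monotone set of each order from $2$ to $k$. Lemma~\ref{l:comb} gives $|S|\le2^{k-2}(n+3)$. The matching upper bound for $k=4$ is part of Theorem~\ref{t:ub}.
\proofend

\section{Lower bounds for higher orders}\label{s:high}

Here we prove Theorem~\ref{t:high}, so $k\ge5$ is fixed. The point set will be built from a piecewise linear function $b$, with $R^{b(t)}$ as its vertical scale at the horizontal scale $R^t$.

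\heading{Profiles.}
Let $1\le\ell\le h\le k-2$ be integers. A \emph{profile of range $[\ell,h]$} is a pair $\Pi=(b,E)$ with the following properties.
\begin{itemize}
\item The function $b\colon\R\to\R$ is continuous and piecewise linear with finitely many pieces. Its slopes are non-integers in $(\ell-1,h+1)$.
\item The set $E$ of \emph{levels} is a nonempty set of breakpoints of $b$. Immediately to the left of each level the slope is less than $\ell$, and immediately to the right it is greater than $h$.
\end{itemize}
A \emph{window} is a $k$-element set $W\subseteq E$. We put
$$
F_W(t):=b(t)-\sum_{e\in W}\max(t,e),\qquad\tau_W(t):=|\{e\in W:e<t\}|.
$$
Away from the breakpoints, $F_W'=b'-\tau_W$. Since $0<b'<k-1$, the function $F_W$ increases up to the lowest element of $W$ and decreases from the second highest element on.

The points where $F_W$ attains its maximum are the \emph{peaks} of $W$. They are breakpoints of $b$, because no slope of $F_W$ is zero. They are not levels. Indeed, if $F_W$ increases just before a level $e$, then $\tau_W(e)\le\ell-1$; hence $\tau_W\le\ell\le h$ just after $e$, and $F_W$ keeps increasing.

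We say that $W$ has \emph{type} $\tau$ if $\tau_W(t)=\tau$ for all of its peaks $t$. (A window need not have a type.) A set of levels is \emph{quiet} if it does not contain two windows whose types differ by exactly $2$. Let $|\Pi|$ be the number of levels of $\Pi$, and let $q(\Pi)$ be the maximum size of a quiet set.

\begin{lemma}\label{l:realize}
For every profile $\Pi$ we have $\ES_k\bigl(2^kq(\Pi)+3\bigr)>2^{|\Pi|}$.
\end{lemma}

\heading{Proof.}
Let $T$ be the set of breakpoints of $b$ that are not levels, and let $\kappa_t$, $t\in T$, be distinct powers of $2$. Let $g(z):=\sum_{j=0}^{k-1}\sigma_jz^j$, where $\sigma_j:=(-1)^{\lfloor j/2\rfloor}$, so that $\sigma_{j+2}=-\sigma_j$. To each word $\omega\in\{0,1\}^E$ we assign the $x$-coordinate (\ref{e:x}) and the $y$-coordinate
$$
y(\omega):=\sum_{t\in T}\kappa_tR^{b(t)}\,g\Bigl(R^{-t}\sum_{e\in E,\ e<t}\omega_eR^e\Bigr).
$$

\emph{Contributions of clusters.} A \emph{$t$-cluster} is a maximal set $V$ of words that agree at all levels above $t$. Let $x_V$ be the smallest $x$-coordinate in $V$. On $V$, the argument of $g$ in the $t$th summand is $z=(x-x_V)/R^t=o(1)$.

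For a $(k+1)$-tuple $K$, formula (\ref{e:dd}) splits $\Delta(K)$ into contributions of the pairs $(t,V)$, where $t\in T$ and $V$ is a $t$-cluster meeting $K$. Let $s:=|K\cap V|$. The contribution of $(t,V)$ is the divided difference, at these $s$ points, of the function
$$
\frac{\kappa_tR^{b(t)}g(z)}{\prod_{p\in K\setminus V}(x-x(p))}
=\frac{\kappa_tR^{b(t)}}{\prod_{p\in K\setminus V}(x_V-x(p))}\cdot\frac{g(z)}{\prod_{p\in K\setminus V}(1-\theta_pz)},
$$
where $\theta_p=R^t/(x(p)-x_V)=o(1)$. For $s=k+1$ the contribution is zero. For $1\le s\le k$, by (D3), it equals
\begin{equation}\label{e:contrib}
(1+o(1))\,\kappa_t\sigma_{s-1}(-1)^\rho\,R^{\,b(t)-(s-1)t-\sum_{p\in K\setminus V}\delta(p,V)}.
\end{equation}
Here $\rho$ is the number of points of $K$ to the right of $V$, and $\delta(p,V)$ is the common value of $\delta(p,p')$ for $p'\in V$.

\emph{Signs of caterpillars.} Let $K$ be a caterpillar $p_0,\ldots,p_k$ with levels $W=\{e_1<\cdots<e_k\}$. For the $t$-cluster containing $p_0$ we have $s-1=\tau_W(t)$, and the exponent in (\ref{e:contrib}) is $F_W(t)$. Any other $t$-cluster meeting $K$ contains a single point $p_j$ of $K$, with $e_j>t$. Its exponent is $b(t)-\sum_i\max(e_i,e_j)$, which is less than $F_W(e_j)$ because $b$ is increasing. The peaks of $W$ belong to $T$ and lie below $e_{k-1}$, and so for large $R$,
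\begin{equation}\label{e:sign}
\sgn K=\sgn\sum_{t\text{ a peak of }W}\kappa_t\,\sigma_{\tau_W(t)}(-1)^{\rho(t)}.
\end{equation}
Here $\rho(t)$ counts the points of $K$ to the right of the $t$-cluster of $p_0$. The sum is nonzero by the choice of the $\kappa_t$.

Formula (\ref{e:sign}) has two consequences.
\begin{itemize}
\item[(a)] If $p_k$ is replaced by another point that completes $p_0,\ldots,p_{k-1}$ to a caterpillar but lies on the other side of $p_0$, then the sign changes. Indeed, on $(-\infty,e_{k-1}]$ the function $F_W$ changes only by a constant. So the peaks stay the same, while each $\rho(t)$ changes by one.
\item[(b)] The levels of a $k$th-order monotone comb form a quiet set. Indeed, a window of type $\tau$ gives, together with $p_0$, a tuple of sign $\sigma_\tau$ if the comb extends to the left of $p_0$, and of sign $(-1)^{k-\tau}\sigma_\tau$ if it extends to the right. In both cases, types $\tau$ and $\tau+2$ give opposite signs.
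\end{itemize}

\emph{Finding a comb.} Any $2^m$ words contain a caterpillar with $m+1$ points: split them at the highest level where they do not all agree, apply induction to the larger part, and append a word from the other part.

Let $S$ be $k$th-order monotone, with first point $p$ and last point $\bar p\ne p$. Split $S$ at the level $\delta(p,\bar p)$. One part has at least $|S|/2$ points; say it is the part containing $p$, the other case being symmetric. Group its points other than $p$ by the value of $\delta(p,\cdot)$.

Two points in the group with value $e$ differ only at levels below $e$, and they differ from both $p$ and $\bar p$ at a level at least $e$. If a group had $2^{k-1}$ points, it would contain a caterpillar with $k$ points. Both $p$ and $\bar p$ would extend it, contrary to (a). So there are at least $(|S|/2-1)/2^{k-1}$ groups. The point $p$ and one point from each group form a comb, and by (b) the number of groups is at most $q(\Pi)$. Hence $|S|\le2^kq(\Pi)+2$.
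\proofend

\heading{Profiles with small quiet sets.}
The peaks of a window $W$ depend only on the restriction of $b$ to the interval spanned by $W$. This has two uses. First, by bending $b$ beyond all of its breakpoints, we may assume that a profile of range $[\ell,h]$ has slope $\ell-\frac12$ on its left unbounded piece and slope $h+\frac12$ on its right one. Second, if the graph of a profile contains a translated and uniformly scaled copy of the bounded part of another profile, then the windows within this copy keep their types.

\begin{lemma}\label{l:base}
For $1\le\ell\le k-4$ and $n\ge0$, there is a profile $\Pi$ of range $[\ell,\ell+2]$ with $|\Pi|=2^n$ and $q(\Pi)\le kn+1$.
\end{lemma}

\heading{Proof.}
For $n=0$ take a function with a single breakpoint and with slopes $\ell-\frac12$ and $\ell+\frac52$. Given $(b,E)$, let $\Lambda$ be large, and consider
$$\min\bigl(b(t),\ b(t-\Lambda)+(\ell+1)\Lambda\bigr)$$
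with the levels $E\cup(E+\Lambda)$. The graph consists of two copies of the old one, joined by a piece of slope $\ell+\frac52$ followed by a piece of slope $\ell-\frac12$. Both pieces have horizontal length $\Lambda/2+O(1)$.

Let $W$ have $\tau\in\{\ell,\ell+2\}$ levels in the left copy and $k-\tau$ in the right copy. Then $F_W$ rises by $\Omega(\Lambda)$ along the first joining piece, falls by $\Omega(\Lambda)$ along the second, and varies by $O(1)$ on the bounded part of each copy. So $W$ has type $\tau$. A quiet set thus has fewer than $k$ levels in one of the two copies, and $q$ grows by less than $k$.
\proofend

The next lemma lets us use many copies at the same additive cost, provided that the range is widened.

\begin{lemma}[Substitution lemma]\label{l:subst}
Let $\Pi_1$ and $\Pi_2$ be profiles of ranges $[\ell,h]$ and $[\ell-2,h+2]$, respectively. Then there is a profile $\Pi$ of range $[\ell-2,h+2]$ with
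$$|\Pi|=|\Pi_1|\cdot|\Pi_2|,\qquad q(\Pi)\le\max\bigl(kq(\Pi_1),\ q(\Pi_2)+k\bigr).$$
\end{lemma}

\heading{Proof.}
Write $\Pi_i=(b_1,E_1)$ for $i=1$ and $\Pi_i=(b_2,E_2)$ for $i=2$. We assume that the unbounded pieces of $b_2$ have slopes $\ell-\frac52$ and $h+\frac52$. For a small $\eps>0$ and each $e\in E_1$, let
$$
b^e(t):=b_1(e)-\eps+\eps^2b_2\bigl((t-e)/\eps^2\bigr),\qquad E^e:=e+\eps^2E_2.
$$
Let $b$ be the minimum of $b_1$ and all the $b^e$, and let $E$ be the union of the $E^e$.

All slopes of $b_1$ lie in $(\ell-1,h+1)$, so $b$ differs from $b_1$ only in a small \emph{notch} around each $e\in E_1$. The notch consists of a left arm of slope $\ell-\frac52$, a core containing $E^e$, and a right arm of slope $h+\frac52$. The arms have length $\Theta(\eps)$, and the core has length $O(\eps^2)$. Thus $\Pi:=(b,E)$ is a profile of the required range and size.

For a window $W$ of $\Pi$, let $\overline W$ be the multiset obtained by replacing each element of $E^e$ by $e$, and let
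$$G(t):=b_1(t)-\sum_{e\in\overline W}\max(t,e).$$
Then $F_W=G+O(\eps)$ uniformly on $\R$. So, for small $\eps$, every peak of $W$ is close to a point where $G$ is maximal.

Let $S\subseteq E$ be quiet. First suppose that $|S\cap E^e|<k$ for all $e$. If $\overline W$ has no repeated elements and has type $\tau$ in $\Pi_1$, then $W$ has type $\tau$ too, because the peaks of $\overline W$ are not levels. Hence the set of all $e$ with $S\cap E^e\ne\emptyset$ is quiet in $\Pi_1$, and $|S|\le kq(\Pi_1)$.

Now suppose that $|S\cap E^e|\ge k$ for some $e$. We have $|S\cap E^e|\le q(\Pi_2)$. It suffices to show that $S$ has fewer than $\ell$ levels to the left of $E^e$ and fewer than $k-h$ levels to the right of it.

Assume that there are $\ell$ levels on the left. For $\tau\in\{\ell-2,\ell\}$, form a window $W$ from $\tau$ of them and $k-\tau$ levels of $S\cap E^e$. Let $e'$ be the largest element of $\overline W$ below $e$. To the left of $e'$ we have $G'\ge b_1'-(\ell-1)>0$, and just to the right of $e'$ we have $G'>h-\tau\ge0$. So the peaks of $W$ lie to the right of $E^{e'}$. Further, $F_W$ has slope $\ell-\frac52-\tau<0$ on the left arm of the notch at $e$, and so it falls there by $\Theta(\eps)$. It varies by $O(\eps^2)$ on the core and decreases afterwards. So the peaks lie to the left of $E^e$, and $W$ has type $\tau$. Thus both types $\ell-2$ and $\ell$ occur in $S$, a contradiction.

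Assume that there are $k-h$ levels on the right. For $\tau\in\{h,h+2\}$, form a window $W$ from $k-\tau$ of them and $\tau$ levels of $S\cap E^e$. Let $e'$ be the smallest element of $\overline W$ above $e$. To the right of $e'$ we have $G'\le b_1'-(h+1)<0$, and just to the left of $e'$ we have $G'<\ell-\tau\le0$. So the peaks of $W$ lie to the left of $E^{e'}$. Further, $F_W$ increases up to the core of the notch at $e$, varies by $O(\eps^2)$ on the core, and rises by $\Theta(\eps)$ on the right arm, where its slope is $h+\frac52-\tau>0$. So $W$ has type $\tau$, and both types $h$ and $h+2$ occur in $S$. This is again a contradiction.
\proofend

\heading{Finishing the proof of Theorem~\ref{t:high}.}
Let $\Pi_1$ have range $[\ell,h]$, where $\ell\ge3$ and $h\le k-4$. Start with a one-level profile of range $[\ell-2,h+2]$ and apply Lemma~\ref{l:subst} $n$ times, always with the same $\Pi_1$ and with the previous output as $\Pi_2$. The result has range $[\ell-2,h+2]$, it has $|\Pi_1|^n$ levels, and its quiet sets have size at most $kq(\Pi_1)+kn$.

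Let $j:=\lfloor(k-1)/4\rfloor$. Take the profile of range $[2j-1,2j+1]$ from Lemma~\ref{l:base}, and apply the operation just described $j-1$ times. This is possible because the final range is $[1,4j-1]$ and $4j-1\le k-2$. We obtain a profile $\Pi$ with $|\Pi|=2^{n^j}$ and $q(\Pi)=O(n)$. By Lemma~\ref{l:realize}, there is a constant $C_k$ such that
$$\ES_k(C_kn)>2^{2^{n^j}}$$
for all $n\ge1$, which proves the theorem.
\proofend

\end{document}
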